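# Stale marginals suffice: a short proof for parallel non-monotone submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kuhnle showed that a nonnegative submodular function can be maximized under a size constraint $k$ with $O(n\log k)$ queries, to ratio $1/6-\varepsilon$ in $O(\log n)$ adaptive rounds or to ratio $0.193-\varepsilon$ in $O(\log n\log k)$ rounds. We prove one statement that implies both: ratio $1/4-\varepsilon$ with $O(\log n)$ rounds and $O(n\log k)$ queries. The proof consists of one charging argument and one summation by parts, and it uses no outside result. In a separate section, the same method gives ratio $1/e-\varepsilon$ with $O(\log n)$ rounds and $O(n)$ queries.

## 1. Introduction

Let $f:2^N\to\mathbb R_{\ge0}$ be submodular, with $|N|=n$ and $2\le k\le n$. We assume neither monotonicity nor $f(\emptyset)=0$. Let $O$ maximize $f$ among sets of size at most $k$, and put $\mathrm{OPT}=f(O)$. An algorithm queries values of $f$ in *rounds*. The queries of a round may depend only on random choices and on answers from earlier rounds.

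The main result of Chen and Kuhnle is the following pair of guarantees, proved for their algorithms AST and ATG.

**Theorem CK** [1, Sections 3 and 4]. *Suppose unconstrained submodular maximization has a $1/\alpha$-approximation using $\Phi$ rounds and $\Xi$ queries. Let $0<\eta<1$ and $L=\log_{1-\eta}(1/k)$. Then the size-constrained problem has algorithms with the following guarantees, with success probability at least $1-1/n$.*

| | Expected ratio | Rounds | Expected queries |
|---|---|---|---|
| (a) | $\frac1{4+\alpha}-\eta$ | $O(\eta^{-1}\log n+\Phi)$ | $O(L(n/\eta+\Xi))$ |
| (b) | $\frac{e-1}{e(2+\alpha)-\alpha}-\eta$ | $O(L\eta^{-1}\log n+\Phi)$ | $O(Ln/\eta+\Xi)$ |

The ratios $1/6$ and $0.193$ come from the unconstrained algorithm of Chen, Feldman and Karbasi [2], for which $\alpha$ is arbitrarily close to $2$.

### Previous results

The table omits the arbitrarily small loss in each ratio and the dependence of the costs on that loss.

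| Source | Ratio | Rounds | Queries |
|---|---|---|---|
| Buchbinder, Feldman, Schwartz [3] | $1/e$ | $k$ | $n$ |
| Ene, Nguyen [4] | $1/e$ | $\log n$ | $nk^2\log^2 n$ |
| Fahrbach, Mirrokni, Zadimoghaddam [5] | $0.039$ | $\log n$ | $n\log k$ |
| Chen, Kuhnle [1] | $1/6$ | $\log n$ | $n\log k$ |
| Chen, Kuhnle [1] | $0.193$ | $\log n\log k$ | $n\log k$ |
| Cui et al. [6] | $1/4$ | $\log^2n\log k$ | $n\log^2n\log k$ |
| Chen, Chen, Kuhnle [7] | $1/e$ | $\log n\log k$ | $n\log n\log k$ |
| **Theorem 1** | $1/4$ | $\log n$ | $n\log k$ |
| **Theorem 2** | $1/e$ | $\log n$ | $n$ |

The later results [6, 7] use more rounds or queries than Theorem CK, so they do not imply it.

### What is new

Throughout, $m\ge8$ is an integer and $\varepsilon=1/m$.

**Theorem 1.** *There is an algorithm that returns a set of size at most $k$ with expected value at least $(1/4-3\varepsilon)\mathrm{OPT}$. On every run it uses $O(\varepsilon^{-2}\log(n/\varepsilon))$ rounds and $O(\varepsilon^{-1}n\log k)$ queries.*

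**Theorem 1 implies Theorem CK for all $\alpha,\eta,\Phi,\Xi$.** Since $\alpha\ge1$, both ratios in Theorem CK are at most $\frac{e-1}{3e-1}-\eta<0.2402-\eta$. We may therefore assume $\eta<1/4$, which gives $L\ge\ln k$. Now fix $m=400$. Theorem 1 gives ratio $0.2425$ with $O(\log n)$ rounds and $O(n\log k)$ queries. The constants are absolute and there is no failure event, so this meets both (a) and (b).

We reach these guarantees with a different algorithm rather than by reanalyzing AST and ATG. We have not optimized the constants.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4, which is not needed for Theorem CK, proves a stronger result.

**Theorem 2.** *There is an algorithm that returns a set of size at most $k$ with expected value at least $(1/e-9\varepsilon)\mathrm{OPT}$. On every run it uses $O(\varepsilon^{-3}\log(n/\varepsilon))$ rounds and $O(n\varepsilon^{-2}\log(1/\varepsilon))$ queries.*

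To my knowledge, $1/6$ was the best ratio previously known with $O(\log n)$ rounds and nearly linearly many queries.

### Why the proof is simpler

The threshold procedures of [1, 5, 6, 7] repeatedly search for a batch size that is safe to add. One must then prove that the candidate pool shrinks quickly. In [1] this takes a random stopping index, two domination lemmas for dependent trials and a Chernoff bound. The ratio $0.193$ further needs a recurrence over the "good" positions of two greedy sequences, a numerical lemma, and the algorithm of [2].

We use none of these. Our sampling probabilities are fixed in advance, so the cost bounds are immediate. Elements are selected by their *stale* marginals, computed at the start of the round.

This loses little for one reason: an element's true marginal in one round is at least its stale marginal in the next, and the two rounds sample it with almost the same probability. Lemma 4 makes this precise and is the new ingredient.

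### Credit

The sequential skeleton, which grows two disjoint sets under descending thresholds, is TwinGreedyFast of Han, Cao, Cui and Wu [8]; see also [9, 10]. Lemma 3 adapts their charging argument. Deleting harmful elements after selection comes from [1, 5]. Dhulipala, Dinitz, Łącki and Mitrović [11] used a fixed, slowly increasing sampling schedule for parallel set cover.

## 2. The algorithm

Write $f(x\mid S)=f(S\cup\{x\})-f(S)$. By submodularity, this marginal does not increase as $S$ grows while avoiding $x$. For a function $w$ on elements, write $w(X)=\sum_{x\in X}w(x)$. We may assume $\mathrm{OPT}>0$.

Let $r=\lceil m\ln(m^2n)\rceil$ and $p_i=(1-\varepsilon)^{r-i}$ for $0\le i\le r$. Then
$$p_0\le\varepsilon^2/n,\qquad p_i-p_{i-1}=\varepsilon p_i,\qquad p_r=1.\tag{1}$$

The algorithm appends elements to two disjoint lists $S_1,S_2$. At the start of each round it takes snapshots $T_1,T_2$ of them. Given a threshold $\tau$, we say that $S_s$ **wants** $x$ if
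$$|S_s|<k\quad\text{and}\quad f(x\mid T_s)\ge\tau .$$
The size is that of the current list, while the marginal refers to the snapshot.

```
Sweep(τ):
  V ← N \ (S₁ ∪ S₂)
  for i = 0, …, r:                          (round i)
    T₁ ← S₁;  T₂ ← S₂
    for each x ∈ N, in a fixed order:
      flip a fresh coin with heads probability pᵢ
      if heads and x ∈ V:                   (x is examined)
        remove x from V
        if some list wants x:               (x is placed)
          among such lists, choose Sₛ maximizing f(x | Tₛ)
          w(x) ← f(x | Tₛ);  append x to Sₛ
```

Since $p_r=1$, a sweep examines every element outside the lists exactly once.

We call $w(x)$ the **weight** of $x$. The **gain** of $x$ is the positive part of its true marginal:
$$g(x)=\max\{0,\ f(x\mid\text{the elements preceding }x\text{ in its list})\}.$$

**Main algorithm.** Compute $M=\max_{|X|\le1}f(X)$. For each guess $\Gamma=2^jM$ with $0\le j\le\lceil\log_2k\rceil$, do the following in parallel.

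1. Start with empty lists and put $\delta=\varepsilon\Gamma/k$.
2. Run Sweep$(\tau)$ for $\tau=m\delta,(m-1)\delta,\dots,\delta$.
3. Form the candidates $A_s=\{x\in S_s:g(x)>0\}$ for $s=1,2$.

Return the best candidate over all guesses. Every candidate has size at most $k$.

**Cost.** The coins of a round can be flipped at its start, and they determine which elements it examines. Each examined $x$ needs only the four values $f(T_s)$ and $f(T_s\cup\{x\})$ for $s=1,2$. A sweep therefore takes $r+1$ rounds and at most $4n$ queries.

Computing $M$, the gains and the candidates' values takes three more rounds and $O(n)$ queries per guess. In total there are $m(r+1)+3$ rounds and $O(mn\log k)$ queries, as Theorem 1 claims.

## 3. Proof of Theorem 1

We first record three direct consequences of submodularity. We have $0\le g(x)\le w(x)$, so summing marginals along a list gives
$$f(S_s)\le f(\emptyset)+g(S_s)\le f(\emptyset)+w(S_s).\tag{2}$$
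Deleting elements from a list can only raise the marginals of the rest, so
$$f(A)\ge f(\emptyset)+g(A)\quad\text{if }A\subseteq S_s\text{ and }g>0\text{ on }A.\tag{3}$$
Since the lists are disjoint and $f\ge0$,
$$\mathrm{OPT}\le f(O\cup S_1)+f(O\cup S_2).\tag{4}$$

Nonnegative submodular functions are subadditive, so $M\le\mathrm{OPT}\le kM$. Hence some guess satisfies $\mathrm{OPT}\le\Gamma\le2\,\mathrm{OPT}$. Fix this guess, and let $U$ be the union of its two final lists.

**Lemma 3 (the weights are large).** *On every run, $f(\emptyset)+\frac12w(U)\ge(\frac14-\varepsilon)\mathrm{OPT}$.*

*Proof.* If a list reaches size $k$ in the first sweep, then $w(U)\ge km\delta=\Gamma\ge\mathrm{OPT}$ and we are done. Assume this does not happen.

Let $\tau$ be the threshold of the sweep in which $S_1$ reaches size $k$, with $\tau=0$ if it never does. In either case there was a sweep with threshold $\tau+\delta$, and it ended with $S_1$ not full. Consider $o\in O$ outside the final list $S_1$.

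- If $o$ was placed in $S_2$ by the end of that sweep, then $f(o\mid S_1)\le w(o)$. Otherwise $S_1$ would have wanted $o$ and received it.
- If not, then $o$ was examined in that sweep and $S_1$ did not want it. So $f(o\mid S_1)<\tau+\delta$.

We also have $\tau|O\setminus S_1|\le w(S_1\setminus O)$. This is trivial if $\tau=0$. Otherwise $|S_1|=k\ge|O|$ and every weight in $S_1$ is at least $\tau$. Together with (2), these facts give
$$
\begin{aligned}
f(O\cup S_1)&\le f(S_1)+\sum_{o\in O\setminus S_1}f(o\mid S_1)\\
&\le f(\emptyset)+w(S_1)+w(S_2\cap O)+w(S_1\setminus O)+k\delta .
\end{aligned}
$$
Add the same inequality with the two lists exchanged. By (4),
$$\mathrm{OPT}\le2f(\emptyset)+2w(U)+2k\delta.$$
Now divide by $4$, and use $k\delta\le2\varepsilon\,\mathrm{OPT}$ and $f(\emptyset)\ge0$. ∎

**Lemma 4 (staleness costs little).** *The set $X$ of elements placed in any one sweep satisfies*
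$$\mathbb E[w(X)-g(X)]\le2\varepsilon\,\mathbb E[w(X)]+2\varepsilon^2\,\mathrm{OPT}.$$

*Proof.* Fix $x\in N$. At the moment just before its coin in round $i$, define the following.

- Let $w_i$ and $g_i$ be the weight and gain that $x$ would receive if this coin came up heads. Both are $0$ if heads would not cause $x$ to be placed.
- Let $a_{i,s}=f(x\mid T_s)$ if $x\in V$ and $S_s$ wants $x$, and let $a_{i,s}=0$ otherwise.

Put $a_{r+1,s}=0$ and $a_i=a_{i,1}+a_{i,2}$. During a sweep, $V$ only shrinks, marginals only fall, and a list that does not want $x$ never wants it later. So $a_{i,s}$ is nonnegative and nonincreasing in $i$.

We claim that on every run
$$a_i\le2w_i\qquad\text{and}\qquad w_i-g_i\le a_i-a_{i+1}.$$
The first inequality holds because $w_i=\max_s a_{i,s}$. The second is trivial if $x$ would not be placed. If $x$ would join $S_s$, then $w_i=a_{i,s}$. Moreover $g_i\ge a_{i+1,s}$, because the present list $S_s$ is contained in the next round's snapshot. The other list contributes a nonnegative amount to $a_i-a_{i+1}$, and the claim follows.

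Now sum by parts, using (1) and $a_0\le2f(\{x\})\le2\,\mathrm{OPT}$:
$$
\begin{aligned}
\sum_{i=0}^rp_i(w_i-g_i)&\le\sum_{i=0}^rp_i(a_i-a_{i+1})
=p_0a_0+\varepsilon\sum_{i=1}^rp_ia_i\\
&\le\frac{2\varepsilon^2\,\mathrm{OPT}}n+2\varepsilon\sum_{i=0}^rp_iw_i .
\end{aligned}
$$
The coin of $x$ in round $i$ is independent of $w_i$ and $g_i$. Hence $x$ contributes exactly $\sum_ip_i\mathbb E[w_i]$ to $\mathbb E[w(X)]$, and exactly $\sum_ip_i\mathbb E[g_i]$ to $\mathbb E[g(X)]$. Take expectations in the last display and sum over $x$. ∎

**Conclusion.** Apply (3), then Lemma 4 summed over the $m$ sweeps, then Lemma 3:
$$
\begin{aligned}
\mathbb E\max\{f(A_1),f(A_2)\}
&\ge f(\emptyset)+\tfrac12\mathbb E[g(U)]\\
&\ge(1-2\varepsilon)\big(f(\emptyset)+\tfrac12\mathbb E[w(U)]\big)-\varepsilon\,\mathrm{OPT}\\
&\ge\big((1-2\varepsilon)(\tfrac14-\varepsilon)-\varepsilon\big)\mathrm{OPT}
\ \ge\ (\tfrac14-3\varepsilon)\mathrm{OPT}.
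\end{aligned}
$$
This proves Theorem 1, and with it Theorem CK. ∎

## 4. Extension: ratio $1/e$ with linearly many queries

Chen and Kuhnle [1, Section 6] ask whether a constant number of guesses suffices, and whether algorithms with better ratios can be parallelized. Two variants of the sweep achieve both at once.

The proof of Lemma 4 applies verbatim to any rule for "wants" with these three properties:

- The rule is determined by the past.
- It requires $f(x\mid T_s)\ge0$.
- For a given list and unexamined element, it never changes from false to true within a sweep.

The proof also allows a single list, since the second list may want nothing. Finally, it never uses that $x$ actually joins the list after receiving its weight and gain.

### 4.1 A constant number of guesses

We use the rising threshold of Kuhnle [12], which was parallelized for monotone functions in [13].

Start with two empty lists, and let $W$ be $M$ plus the total weight placed so far. Run one sweep, with no size limit, in which $S_s$ wants $x$ if $f(x\mid T_s)\ge W/k$. Updating $W$ needs no queries. Since $W$ only grows, Lemma 4 applies.

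**Lemma 5.** *The final value of $W$ always satisfies $\mathrm{OPT}\le4W$. Moreover, $\mathbb E[W]\le11\,\mathrm{OPT}$.*

*Proof.* Let $U=S_1\cup S_2$. As in Lemma 3, $f(o\mid S_1)\le w(o)$ for $o\in S_2$, and $f(o\mid S_1)\le W/k$ for $o\notin U$. Hence
$$f(O\cup S_1)\le f(\emptyset)+w(U)+W\le2W.$$
The same holds for $S_2$, so (4) gives $\mathrm{OPT}\le4W$.

Let $Y$ consist of the last $k$ elements placed, or all of them if there are fewer. Each placement multiplies $W$ by at least $1+1/k$, and $(1+1/k)^k\ge2$. Therefore $W\le M+2w(Y)$.

Applying (3) in each list gives $g(Y)\le2\,\mathrm{OPT}$. Since $w\ge g$, it follows that
$$W\le5\,\mathrm{OPT}+2\big(w(U)-g(U)\big).$$
By Lemma 4, $\mathbb E[W]\le(5+4\varepsilon^2)\mathrm{OPT}+4\varepsilon\,\mathbb E[W]$. The claim follows from $\varepsilon\le1/8$. ∎

By Markov's inequality, $W\le11m\,\mathrm{OPT}$ with probability at least $1-\varepsilon$. In that case one of the $O(\log m)$ guesses
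$$\Gamma=4W/2^j,\qquad 0\le j\le\log_2(44m),\tag{5}$$
lies in $[\mathrm{OPT},2\,\mathrm{OPT}]$.

### 4.2 Proof of Theorem 2

We use two results of Buchbinder, Feldman, Naor and Schwartz [14].

- **Sampling lemma.** If $h$ is nonnegative and submodular, and a random set $R$ contains each element with probability at most $q$ (not necessarily independently), then $\mathbb E[h(R)]\ge(1-q)h(\emptyset)$.
- **RandomGreedy.** This algorithm has expected ratio at least $1/e$ for our problem. It makes $k$ iterations, each of which is one round of $O(n)$ queries.

If $k<m^2$, RandomGreedy already satisfies Theorem 2. So assume $k\ge m^2$. We imitate RandomGreedy in $m$ phases, as in [7], and accept elements at random, as in [6].

**Algorithm.** For each guess (5) in parallel, put $\delta=\varepsilon\Gamma/k$ and start with one empty list $S$, whose snapshot is $T$. In phase $t=1,\dots,m$, start with $C_t=\emptyset$ and run sweeps for $\tau=m\delta,\dots,\delta$, with the following changes.

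- Each sweep starts with $V=N\setminus(S\cup C_t)$.
- The list wants $x$ if $|C_t|<k$ and $f(x\mid T)\ge\tau$.
- An examined element that is wanted is placed in $C_t$. For this phase it has weight $f(x\mid T)$ and gain $\max\{0,f(x\mid S)\}$. It is then appended to $S$ only with probability $\varepsilon$, decided by a fresh *acceptance coin*.

At the end, compute the gains along $S$. The candidate $A$ consists of the elements of $S$ with positive gain, keeping only the $k$ largest gains if there are more than $k$. Return the best candidate over all guesses.

There are $m^2$ sweeps for each of $O(\log m)$ parallel guesses, which gives the stated costs.

**Progress in one phase.** Condition on $W$, and suppose that the guess satisfies $\Gamma\in[\mathrm{OPT},2\,\mathrm{OPT}]$. Scale $f$ so that $\mathrm{OPT}=1$. Let $S^t$ be the list after phase $t$, and put
$$D_t=f(O\cup S^t)-f(S^t).$$
Subadditivity gives $D_t\le1$. We claim that $D_t\le w(C_t)+2\varepsilon$.

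If $C_t$ reaches size $k$ in the first sweep of the phase, then $w(C_t)\ge\Gamma\ge1$ and the claim holds. Otherwise, let $\tau$ be the threshold at which it reaches size $k$, with $\tau=0$ if it never does.

Consider $o\in O\setminus S^t$. If $o\in C_t$, then $f(o\mid S^t)\le w(o)$. If not, $o$ was refused in the sweep with threshold $\tau+\delta$, so $f(o\mid S^t)<\tau+\delta$. As in Lemma 3, $\tau|O\setminus C_t|\le w(C_t\setminus O)$. Summing over $o$ gives $D_t\le w(C_t)+k\delta$, which proves the claim.

Lemma 4, summed over the $m$ sweeps of the phase, now gives
$$\mathbb E[g(C_t)]\ge(1-2\varepsilon)\big(\mathbb E[D_t]-2\varepsilon\big)-2\varepsilon\ge\mathbb E[D_t]-6\varepsilon.\tag{6}$$

**The recurrence.** Let $G_t=f(\emptyset)+\mathbb E[g(S^t)]\ge0$. Each acceptance coin is independent of the gain of its element, so
$$G_t-G_{t-1}=\varepsilon\,\mathbb E[g(C_t)].$$

An element gets at most one acceptance coin per phase. It therefore lies in $S^t$ with probability at most $1-(1-\varepsilon)^t$. The sampling lemma for $h=f(O\cup\cdot)$, together with (2), gives $\mathbb E[D_t]\ge(1-\varepsilon)^t-G_t$. Combining this with (6),
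$$(1+\varepsilon)G_t\ge G_{t-1}+\varepsilon(1-\varepsilon)^t-6\varepsilon^2.$$
Multiplying by $1-\varepsilon$ and using $G_t\ge0$ gives
$$G_t\ge(1-\varepsilon)G_{t-1}+\varepsilon(1-\varepsilon)^{t+1}-6\varepsilon^2.$$
By induction, $G_t\ge t\varepsilon(1-\varepsilon)^{t+1}-6t\varepsilon^2$. Since $(1-\varepsilon)^{m-1}\ge1/e$, we obtain $G_m\ge1/e-7\varepsilon$.

**Truncation.** If an element of positive gain is dropped, then $|A|=k$, and $g(A)\le f(A)\le1$ by (3). Each dropped element then has gain at most $1/k$. So in all cases
$$f(A)\ge f(\emptyset)+g(S^m)-\frac{\max\{0,|S^m|-k\}}{k}.$$
At most $mk$ acceptance coins are flipped. Thus $|S^m|$ is stochastically dominated by $Z\sim\mathrm{Bin}(mk,1/m)$, which has mean $k$ and variance at most $k$. The expected loss from truncation is at most
$$\mathbb E|Z-k|/k\le1/\sqrt k\le\varepsilon.$$

Hence $\mathbb E[f(A)]\ge1/e-8\varepsilon$ whenever a suitable guess exists. Such a guess exists with probability at least $1-\varepsilon$, and $f\ge0$. The expected ratio is therefore at least $1/e-9\varepsilon$. ∎
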